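# A short proof of the Glivická–Sgallová–Šaroch theorem on prime patterns in principal ideal subrings of $\mathbb Q[x]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glivická, Sgallová and Šaroch constructed discretely ordered principal ideal domains between $\mathbb Z[x]$ and $\mathbb Q[x]$ in which prescribed admissible patterns of primes occur cofinally and all other positive nonconstant primes are isolated. We give a short, self-contained proof of a slightly stronger statement. The patterns consist of binomials $Mx^n+a+h$, where $M$ is a primorial. Every other positive nonconstant prime is determined by the largest prime factor of its denominator, and is therefore isolated.

## 1. Introduction

The letters $p,q$ denote prime numbers, $\mathbb Z_p$ is the ring of $p$-adic integers with valuation $v_p$, and $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. For $\tau=(\tau_p)\in\widehat{\mathbb Z}$ and $f\in\mathbb Q[x]$, write $f(\tau)=(f(\tau_p))_p$, and put
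$$R_\tau=\{f\in\mathbb Q[x] : f(\tau)\in\widehat{\mathbb Z}\}.$$
This ring contains $\mathbb Z[x]$, and $R_\tau\cap\mathbb Q=\mathbb Z$. Hence its units are $\pm1$, and it is discretely ordered by calling a polynomial *positive* when its leading coefficient is positive. A prime element of $R_\tau$ is *non-standard* if it is nonconstant. A finite set $H\subset\mathbb Z$ is *admissible* if, for every $p$, it misses some residue class modulo $p$.

We reprove the main theorem of Glivická, Sgallová and Šaroch.

**Theorem A** ([2, Theorem 4.3]). *Let $\mathcal D$ be any set of nonempty, finite, strictly increasing sequences $(d_1,\dots,d_l)$ of positive integers for which $\{0,d_1,\dots,d_l\}$ is admissible. There is $\tau\in\widehat{\mathbb Z}$ such that $R_\tau$ is a principal ideal domain (PID) and:*

*(i) for each $(d_1,\dots,d_l)\in\mathcal D$, the ring $R_\tau$ contains a cofinal sequence of progressions $(f,f+d_1,\dots,f+d_l)$ of positive primes;*

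*(ii) for each positive non-standard prime $g$, either $g$ lies in one of these progressions, or there is no other prime $g'\in R_\tau$ with $g-g'\in\mathbb Z$.*

### Previous work

Glivický and Šaroch [1] introduced the rings $R_\tau$, proved that they are quasi-Euclidean, and deduced a criterion for $R_\tau$ to be a PID. Peruginelli [3] extended the criterion to a larger class of rings.

The only proof of Theorem A that I know of is the original one. It builds on [1] and constructs $\tau$ by a recursion with two kinds of steps.

- A *progression step* uses trinomials $x^n+kPx+a+d_i$. Here $P$ is a product of $l+1$ new Eisenstein primes, at which $\tau$ must be specially chosen [2, Lemma 4.1]. A second system of congruences fits $k$ to the components of $\tau$ already defined, which are required to be units [2, Lemma 4.2]. One must also keep the new primes from differing from earlier ones by an integer.
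- An *isolation step* tests whether the next prime would differ from an earlier one by an integer. If so, it enlarges the denominator, using Schur's theorem on prime divisors of polynomials and the Lefschetz principle [2, proof of Theorem 3.1].

### What is new

The proof below rests on two changes.

1. **The patterns are constant modulo all small primes.** We use $Mx^n+a+h$, where $M$ is the product of all primes up to a bound. Nothing then has to be fitted to earlier choices of $\tau_p$, and the single prime $2$ proves every such polynomial irreducible. This removes both Lemmas 4.1 and 4.2 of [2].
2. **Every other prime gets its own largest denominator factor.** Adding an integer does not change a denominator, so all comparisons of new primes with earlier ones disappear.

The recursion that remains has no case distinctions and takes place in $\mathbb Z[x]$. The point $\tau$ is chosen after it has finished. From [2] we keep the ideas of exhausting the irreducible polynomials, choosing residues by counting roots, and forcing a new prime into a denominator. The use of transcendental $\tau_p$ goes back to [1]. No result of [1], [2] or [3] is assumed.

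The argument gives a little more than Theorem A. Define the *denominator* of $g\in\mathbb Q[x]$ to be the least positive integer $m$ with $mg\in\mathbb Z[x]$.

**Theorem B.** *Let $H_1,H_2,\dots$ be admissible sets, with repetitions and empty sets allowed. There are $\tau\in\widehat{\mathbb Z}$ and positive polynomials $F_n\in\mathbb Z[x]$ with $\deg F_n=n$ such that $R_\tau$ is a PID and:*

*(a) the positive non-standard primes of $R_\tau$ with denominator $1$ are exactly the $F_n+h$ with $n\ge1$ and $h\in H_n$;*

*(b) the other positive non-standard primes have pairwise distinct denominators.*

Thus the pattern can be prescribed in each degree, and the primes in (b) are pairwise incongruent even modulo $\mathbb Z[x]$.

*Proof that Theorem B implies Theorem A.* The set $\mathcal D$ is countable. Let $(H_n)$ list the sets $\{0,d_1,\dots,d_l\}$ coming from $\mathcal D$, each infinitely often. If $\mathcal D$ is empty, take every $H_n$ empty. Any set of positive polynomials of unbounded degree is cofinal, so (a) gives (i).

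For (ii), let $g$ be a positive non-standard prime, and let $g'\ne g$ be a prime with $g-g'\in\mathbb Z$. Then $g'$ is also positive and non-standard, and has the same denominator as $g$. By (b) this denominator is $1$. By (a), $g$ lies in one of the progressions. ∎

## 2. Two standard lemmas

Both lemmas are known. We prove them so that the argument is complete.

Let $\mathcal I$ be the countably infinite set of nonconstant, positive, primitive polynomials in $\mathbb Z[x]$ that are irreducible over $\mathbb Q$. Every nonzero element of $\mathbb Q[x]$ is uniquely a rational number times a product of members of $\mathcal I$.

The first lemma is contained in [1, Lemma 3.3] and [2, Proposition 1.1]. We prove it directly, without the quasi-Euclidean algorithm, by the classical reduction to ideals that contain a nonzero integer (compare [3, Section 2]).

**Lemma 1.** *Let $\tau\in\widehat{\mathbb Z}$. Suppose that for each $f\in\mathcal I$ there is a positive integer $N(f)$ such that $f^*=f/N(f)$ satisfies $f^*(\tau)\in\widehat{\mathbb Z}^\times$. Then $R=R_\tau$ is a PID, and its positive non-standard primes are exactly the $f^*$.*

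*Proof.* Let $U$ be the set of finite products of the $f^*$, including $1$. Every nonzero element of $\mathbb Q[x]$ has the form $cu$ with $c\in\mathbb Q$ and $u\in U$. Since $u(\tau)$ is a unit of $\widehat{\mathbb Z}$,
$$uw\in R\iff w\in R\qquad(u\in U,\ w\in\mathbb Q[x]).\tag{1}$$
Hence $f^*R=R\cap f^*\mathbb Q[x]$ is a prime ideal, so $f^*$ is prime. Conversely, if $cu\in R$, then $c\in\mathbb Z$ by (1). If $cu$ is moreover positive, nonconstant and irreducible, then $c=1$ and $u$ has exactly one factor.

Let $J$ be a nonzero ideal of $R$, and choose $u\in U$ generating $J\mathbb Q[x]$. By (1), $J'=u^{-1}J$ is an ideal of $R$. It generates the unit ideal of $\mathbb Q[x]$, so clearing denominators shows that it contains a positive integer. Let $m$ be the least one.

Take $w\in J'$. Since $\widehat{\mathbb Z}/m\widehat{\mathbb Z}=\mathbb Z/m\mathbb Z$, there is an integer $0\le k<m$ with $w(\tau)-k\in m\widehat{\mathbb Z}$, that is, $w-k\in mR$. Then $k\in J'$, so $k=0$. Thus $J'=mR$ and $J=muR$. ∎

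The second lemma combines Schur's theorem [4], proved by Euclid's argument, with Bézout's identity.

**Lemma 2.** *Suppose that $f\in\mathcal I$ does not divide $G\in\mathbb Z[x]$. Then there are arbitrarily large primes $q$ for which some integer $s$ satisfies $q\mid f(s)$ and $q\nmid G(s)$.*

*Proof.* Since $f$ and $G$ are coprime in $\mathbb Q[x]$, we have $Af+BG=c$ for some $A,B\in\mathbb Z[x]$ and some positive integer $c$. Take any integer $K\ge c$, and an integer $b$ with $e=f(b)\ne0$.

For $s=b+eK!\,t$ with $t\in\mathbb Z$, we have $f(s)\equiv e\pmod{eK!}$. So $f(s)/e$ is an integer congruent to $1$ modulo $K!$. For large $t$ its absolute value exceeds $1$, so it has a prime factor $q$, and necessarily $q>K$. Then $q\mid f(s)$ and $q\nmid c$, whence $q\nmid G(s)$. ∎

## 3. Proof of Theorem B

**The polynomials.** Fix an enumeration of $\mathcal I$, and put $G_0=1$ and $q_0=1$. For $n=1,2,\dots$ do the following.

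1. Let $f_n$ be the first member of $\mathcal I$ that does not divide $G_{n-1}$.
2. By Lemma 2, choose a prime $q_n\ge q_{n-1}+\deg f_n+n|H_n|$ and an integer $s_n$ with
$$q_n\mid f_n(s_n),\qquad q_n\nmid G_{n-1}(s_n).$$
3. Let $M_n$ be the product of all primes $p\le q_n$. By admissibility and the Chinese remainder theorem, choose $a_n\in\mathbb Z$ such that $a_n+h$ is coprime to $M_n$ for every $h\in H_n$. Put
$$F_n=M_nx^n+a_n,\qquad G_n=G_{n-1}\,f_n\prod_{h\in H_n}(F_n+h).$$

The $q_n$ increase strictly, and $\deg G_n\le q_n$ by induction.

For $h\in H_n$, the polynomial $F_n+h$ is primitive by the choice of $a_n$. Since $M_n\equiv2\pmod 4$ and $a_n+h$ is odd, its reversal $(a_n+h)x^n+M_n$ satisfies Eisenstein's criterion at $2$. Hence $F_n+h\in\mathcal I$, and each $G_n$ is a product of members of $\mathcal I$.

By step 1 and induction, the first $n$ members of $\mathcal I$ divide $G_n$. Unique factorization therefore gives
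$$\mathcal I=\{f_n: n\ge1\}\ \cup\ \{F_n+h : n\ge1,\ h\in H_n\}.\tag{2}$$

**The point $\tau$.** Given $p$, let $m$ be the index with $q_{m-1}<p\le q_m$. The polynomial $G_{m-1}$ is nonzero modulo $p$, being a product of primitive polynomials, and its degree is less than $p$. So there is an integer $r_p$ with $p\nmid G_{m-1}(r_p)$. When $p=q_m$, take $r_p=s_m$, as step 2 permits.

The set $r_p+p\mathbb Z_p$ is uncountable, so we can choose in it an element $\tau_p$ transcendental over $\mathbb Q$. This defines $\tau$.

If $p>q_n$, then $n\le m-1$, so $G_n$ divides $G_{m-1}$ in $\mathbb Z[x]$. Consequently
$$G_n(\tau_p)\in\mathbb Z_p^\times\qquad\text{whenever }p>q_n.\tag{3}$$

**The primes of $R_\tau$.** For $f\in\mathcal I$, put
$$N(f)=\prod_p p^{\,v_p(f(\tau_p))}.$$
Each exponent is finite because $\tau_p$ is transcendental. All but finitely many are zero by (3), since $f$ is a factor of some $G_n$. So $N(f)$ is a positive integer, and $f(\tau)/N(f)\in\widehat{\mathbb Z}^\times$.

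By Lemma 1, $R_\tau$ is a PID whose positive non-standard primes are the $f/N(f)$ with $f\in\mathcal I$. Since $f$ is primitive, the denominator of $f/N(f)$ is $N(f)$. It remains to examine the two families in (2).

- Let $f=F_n+h$ with $h\in H_n$. For $p\le q_n$ we have $f(\tau_p)\equiv a_n+h\not\equiv0\pmod p$. For $p>q_n$, the value $f(\tau_p)$ is a unit by (3). Hence $N(f)=1$.
- Let $f=f_n$. Since $\tau_{q_n}\equiv s_n\pmod{q_n}$, the prime $q_n$ divides $N(f)$. By (3), no larger prime does. Hence the largest prime factor of $N(f_n)$ is $q_n$.

Thus each $F_n+h$ is a prime with denominator $1$, while the remaining positive non-standard primes $f_n/N(f_n)$ have pairwise distinct denominators greater than $1$. This proves (a) and (b). ∎
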